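\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hf}{[\tfrac12]}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Hs}[1]{\mathrm{H}_3(\SL(#1),\Z\hf)}
\newcommand{\Kind}[1]{K_3^{\mathrm{ind}}(#1)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Ind}{\mathrm{Ind}_k^F\,}

\title{The third homology of $\mathrm{SL}_2$ of arbitrary fields,
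away from the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite field $F$ we determine the kernel of
$\Hs{F}\to\Kind{F}\hf$ in terms of the scissors congruence groups of the
residue fields of the valuations of $F$. This gives a necessary and sufficient
condition for Hutchinson's specialization theorem to hold, and explicit
calculations for all global fields and all higher local fields. We also
complete the localization sequence of a discrete valuation ring with
sufficiently large residue field to a short exact sequence, and we show that
the main theorem fails with integral coefficients.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $F$ be an infinite field. The group $\Hs{F}$ maps onto $\Kind{F}\hf$, and
we write $\Hs{F}_0$ for the kernel. Hutchinson \cite{H2} discovered that
valuations of $F$ produce nonzero elements in this kernel. We prove here that,
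for every $F$, valuations account for all of it.

The kernel has so far been calculated only for special fields. Let $v$ be a
discrete valuation of $F$ with residue field $k$. Specialization gives a
surjection
\begin{equation}\label{eq:intro}
\Hs{F}_0\longrightarrow \II_k\RP_1(k)\hf\oplus\RP_1(k)\hf,
\end{equation}
where $\RP_1(k)$ is the refined scissors congruence group. By the main theorem
of \cite{H3}, its kernel is killed by $3$ if all elements sufficiently close to
$1$ are squares. This was strengthened for complete fields in
\cite[Section 3]{H5}. The main result of \cite{H5} is the calculation for
$F=\Q$, which Cuitun Coronado \cite{CC} carried over to the norm-Euclidean
imaginary quadratic fields (for $\Q(i)$, modulo the action of the units).

To state our result, call a nontrivial character $\chi:F^\times\to\{\pm1\}$
\emph{valuative} if it is trivial on the units of some Krull valuation of $F$.
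There is then a coarsest such valuation, whose residue field we denote by
$k_\chi$. The group $F^\times$ acts on the homology of $\SL(F)$, and the
subscript $\chi$ indicates the largest quotient on which it acts through $\chi$.
Our main theorem (Theorem \ref{thm:main}) says that for every infinite field $F$
and every nontrivial $\chi$,
\[
\Hs{F}_\chi\cong
\begin{cases}
\PP(k_\chi)\hf&\text{if $\chi$ is valuative,}\\
0&\text{otherwise.}
\end{cases}
\]
Here $\PP$ is the scissors congruence group of Dupont and Sah \cite{DS}. The
case $\chi=(-1)^v$, with $v$ a discrete valuation, is \cite[Theorem 3.7]{H5}.
From the theorem we obtain $\Hs{F}_0$ as an explicit submodule of
$\prod_\chi\PP(k_\chi)\hf$ (Corollary \ref{cor:global}).

As a first application we determine exactly when (\ref{eq:intro}) is an
isomorphism (Theorem \ref{thm:rankone}). It is always one under the hypothesis
of \cite{H3}, so no $3$-torsion occurs in the kernel. It is also one whenever
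$v$ is henselian, in any characteristic. The criterion applies to all valuations
of rank one.

Next, for every global field $F$ we obtain an exact sequence
\[
0\to\bigoplus_v\Z/(q_v+1)_{\mathrm{odd}}\to\Hs{F}\to\Kind{F}\hf\to0,
\]
where $v$ runs over the nonarchimedean places and $q_v$ is the order of the
residue field (Theorem \ref{thm:globalfield}). This confirms the expectation
expressed in \cite[Remark 1.2]{H5}. The analogous formula holds for function
fields of curves over $\overline{\Q}$. It is false for $\mathbb{C}(t)$, which
answers the question in \cite[Remark 1.3]{H5} (Theorem \ref{thm:curves}).

The method also applies to a discrete valuation ring $A$ with fraction field $F$
and sufficiently large residue field $k$. We prove that
\[
0\to\Hs{A}\to\Hs{F}\to\RP_1(k)\hf\to0
\]
is exact (Theorem \ref{thm:dvr}). Exactness in the middle and on the right is
due to Hutchinson, Mirzaii and Mokari \cite{HMM}, who left injectivity open.

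Finally, the main theorem cannot be extended to integral coefficients. For
$F=\Q$ the integral specialization maps have an infinite common kernel
(Proposition \ref{prop:two}), which answers the question in
\cite[Remark 1.1]{H5}. We do not determine the $2$-primary torsion of
$\mathrm{H}_3(\SL(F),\Z)$.

\begin{rem}
Our starting point is an observation of Hutchinson \cite[Lemmas 5.4 and 5.6]{H5}.
If $\chi(\ell)=-1$ and $\chi(1-\ell)=1$, then the generators $[x]$ of the
$\chi$-component are unchanged by $x\mapsto(1-\ell)x$ and by $x\mapsto x+\ell$.
Cuitun Coronado \cite[Section 3]{CC} deduced invariance under translation by
$\ell\Z[\ell]$. We consider all such $\ell$ at once, and show that either the
component vanishes or they all lie in the maximal ideal of one valuation ring.
The idea of building a valuation from this set of elements comes from the theory
of rigid elements \cite{AEJ}, although we use no result of that theory.
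\end{rem}

\subsection{Layout of the article}
Section \ref{sec:review} collects the results that we quote. In Section
\ref{sec:periods} we study the translations which preserve the symbols $[x]$,
and in Section \ref{sec:val} the valuation attached to a valuative character.
Section \ref{sec:main} contains the main theorem and its applications to fields.
Section \ref{sec:dvr} treats discrete valuation rings, and Section \ref{sec:two}
gives the counterexample over $\Z$.

\subsection{Some notation}
We write $M\hf$ for $M\otimes\Z\hf$, and $n_{\mathrm{odd}}$ for the odd part of
an integer $n$. For a commutative ring $A$, put
\[
W_A=\{x\in A\mid x(1-x)\in A^\times\},\qquad \RR_A=\Z[A^\times/(A^\times)^2].
\]
The square class of $a$ is $\an{a}$, we put $\pf{a}=\an{a}-1$, and $\II_A$ is
the augmentation ideal of $\RR_A$. A \emph{character} is a homomorphism
$A^\times\to\{\pm1\}$, and $\chi_0$ is the trivial one.

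A valuation $v$ of a field has ring $\OO_v$, maximal ideal $\mm_v$, unit group
$U_v$, value group $\Gamma_v$ and residue field $k_v$. The image of $x$ in
$k_v\cup\{\infty\}$ is written $\bar x$.

\section{Review: scissors congruence groups, characters and valuations}
\label{sec:review}

\subsection{Scissors congruence groups}
Following \cite{HMM}, a field is \emph{sufficiently large} if it is infinite or
has $p^d$ elements with $(p-1)d>6$. Such a field has at least $11$ elements.

Let $A$ be a local domain whose residue field has at least $4$ elements. The
$\RR_A$-module $\RP(A)$ has generators $[x]$, $x\in W_A$, and relations
\begin{equation}\label{eq:five}
[x]-[y]+\an{x}\Big[\frac yx\Big]
-\an{x^{-1}-1}\Big[\frac{y(1-x)}{x(1-y)}\Big]
+\an{1-x}\Big[\frac{1-x}{1-y}\Big]=0
\end{equation}
for $x,y,y/x\in W_A$. One defines $\PP(A)=\RP(A)/\II_A\RP(A)$, and $\RP_1(A)$ is
the kernel of the map $\RP(A)\to\RR_A$, $[x]\mapsto\pf{x}\pf{1-x}$. We calculate
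in the quotient $\RP_+(A)$ of $\RP(A)$ by the further relations
\[
\an{-1}[x]=[x],\qquad [x^{-1}]=-[x].
\]
For a field $F$, the coinvariants of $F^\times$ on $\RP_+(F)\hf$ are $\PP(F)\hf$.

Conjugation by $\mathrm{GL}_2(A)$ makes the homology of $\SL(A)$ an
$\RR_A$-module. The next two statements come from \cite{H1,H2,H3,H4} and the
work cited there. They are assembled in this generality in
\cite[Section 1]{HMM}.

\begin{thm}\label{thm:known}
Let $A$ be a local domain, possibly a field, with sufficiently large residue
field.
\begin{enumerate}
\item The natural map $\Hs{A}\to\Kind{A}\hf$ is onto, and its kernel $\Hs{A}_0$
equals $\II_A\Hs{A}$.
\item The map $\RP_1(A)\hf\to\RP_+(A)\hf$ is an isomorphism.
\item The natural $\RR_A$-linear map $\mathrm{H}_3(\SL(A),\Z)\to\RP(A)$ induces
an isomorphism $\Hs{A}_0\cong\II_A\RP_+(A)\hf$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:C}
For $A$ as in Theorem \ref{thm:known}, the element $C_A=[x]+[1-x]$ of $\RP_+(A)$
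is independent of $x\in W_A$. It satisfies $3C_A=0$ and
\[
\pf{x}C_A=\an{1-x}\pf{x}[x]\qquad(x\in W_A).
\]
\end{lem}

For a finite field, the groups $\RP_1(\F_q)\hf$, $\RP_+(\F_q)\hf$ and
$\PP(\F_q)\hf$ coincide and are cyclic of order $(q+1)_{\mathrm{odd}}$
\cite[Section 7]{H1}. For $q=2,3$ this is a convention, and the generator of
$\PP(\F_2)$ is called $C_{\F_2}$. For $q\geq4$ the constant $C_{\F_q}$ is
defined as above. Over any field $k$ we put
\[
[0]=C_k,\qquad[1]=0,\qquad[\infty]=-C_k .
\]

\subsection{The local-global principle}
For an $\RR_A$-module $M$ and a character $\chi$, let $M_\chi$ be the quotient
of $M$ by the elements $\an{a}m-\chi(a)m$.

\begin{prop}[{\cite[Section 3]{H3}}]\label{prop:lg}
The functors $M\mapsto M_\chi$ are exact on $\RR_A\hf$-modules, and $M=0$ if all
$M_\chi$ vanish. Hence a homomorphism $f$ of such modules is injective, or
surjective, if and only if every $f_\chi$ is. Moreover $(\II_AM)_{\chi_0}=0$,
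and $(\II_AM)_\chi=M_\chi$ for $\chi\neq\chi_0$.
\end{prop}

\subsection{Valuations and specialization}
Let $v$ be a Krull valuation of $F$ with residue field $k$. For an
$\RR_k$-module $N$ put $\Ind N=\RR_F\otimes_{\Z[U_v]}N$. By
\cite[Appendix A]{H3} there is a surjective $\RR_F$-linear map
\[
S_v:\RP_+(F)\hf\to\Ind\RP_+(k)\hf,\qquad[x]\mapsto1\otimes[\bar x].
\]
If $\chi$ is any character which is trivial on $U_v$, we therefore have a
homomorphism
\[
S_{v,\chi}:\RP_+(F)\hf\to\PP(k)\hf,\qquad\an{a}[x]\mapsto\chi(a)[\bar x].
\]
It sends $C_F$ to $C_k$. We allow $v$ or $\chi$ to be trivial here.

We use two standard facts \cite[Theorems 3.1.1 and 2.4.1]{EP}.

\emph{Chevalley's theorem.} If $J$ is a proper ideal of a subring $B$ of $F$,
then some valuation $w$ of $F$ has $B\subset\OO_w$ and $J\subset\mm_w$.

\emph{Approximation.} Nontrivial valuations $v,w$ are \emph{independent} if
$\OO_v$ and $\OO_w$ generate the ring $F$. In that case $F$ is dense in
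$F\times F$ for the product of the two topologies.

If $v$ has rank one, then $\OO_v$ is a maximal proper subring of $F$. So every
nontrivial valuation $w$ either has $\OO_w\subset\OO_v$ or is independent of $v$.

\section{Periods of the symbol $[x]$}\label{sec:periods}

In this section $A$ is as in Theorem \ref{thm:known}, and $\chi$ is a nontrivial
character of $A^\times$ with $\chi(-1)=1$. We work in
\[
M=\RP_+(A)\hf_\chi,
\]
and we write $W=W_A$ and $C=C_A$.

The \emph{type} of $x\in W$ is the pair $(\chi(x),\chi(1-x))$. Let $L$ be the
set of elements of type $(-1,1)$. The elements of type $(1,-1)$ form the set
$1-L$. Since $\chi(1-x^{-1})=\chi(x)\chi(1-x)$, those of type $(-1,-1)$ form the
set $L^{-1}$. In particular,
\begin{equation}\label{eq:half}
\{x\in W\mid\chi(x)=-1\}=L\sqcup L^{-1}.
\end{equation}
Lemma \ref{lem:C}, applied to $x$ or to $1-x$, gives
\begin{equation}\label{eq:types}
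[x]=\chi(1-x)C\ \text{ if }\chi(x)=-1,\qquad [x]=0\ \text{ if }x\in1-L.
\end{equation}
Let $B$ be the subring of $A$ generated by $L$, and let $J$ be the ideal of $B$
generated by $L$.

For fields, the next lemma is \cite[Lemmas 5.4 and 5.6]{H5}. We give a proof
because we also need it for rings.

\begin{lem}\label{lem:inv}
Let $\ell\in L$, $u=1-\ell$ and $x\in W$.
\begin{enumerate}
\item If $ux\in W$, then $[ux]=[x]$.
\item If $x+\ell\in W$, then $[x+\ell]=[x]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x$ have type $(\alpha,\beta)$ and let $ux$ have type $(\alpha,\gamma)$.
Put $z=(1-x)/(1-ux)$. Since $[u]=0$, relation (\ref{eq:five}) with $y=ux$ reads
\[
[x]-[ux]=\beta\,(\alpha[uz]-[z]).
\]
We have $1-z=\ell x/(1-ux)$ and $1-uz=\ell/(1-ux)$. So $z$ has type
$(\beta\gamma,-\alpha\gamma)$ and $uz$ has type $(\beta\gamma,-\gamma)$. Now
apply (\ref{eq:types}). If $\beta\neq\gamma$, then $[z]=-\alpha\gamma C$ and
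$[uz]=-\gamma C$, so the right side vanishes. If $\alpha=\beta=\gamma=1$, then
$[z]=[uz]=0$. In the remaining cases $x$ and $ux$ have the same type, different
from $(1,1)$, and (\ref{eq:types}) gives $[x]=[ux]$ directly.

(2) The elements $u-x=1-(x+\ell)$, $x/u$ and $1-x/u$ lie in $W$. By (1),
\[
[x]=[x/u]=C-[1-x/u]=C-[u-x]=[x+\ell].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:periods}
Suppose that $A=F$ is a field.
\begin{enumerate}
\item $[x+t]=[x]$ for all $x\in F$ and $t\in J$.
\item If $J=B$, then $M=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Part (1) of Lemma \ref{lem:inv} holds for every $x\in F$, because
$[u]=[1]=[u^{-1}]=0$. The identity $[x]+[1-x]=C$ holds on all of $F$, and hence
so does part (2), with the same proof. Thus the additive group of periods
\[
\nn=\{t\in F\mid[x+t]=[x]\text{ for all }x\in F\}
\]
contains $L$. If $t\in\nn$, $\ell\in L$ and $u=1-\ell$, then
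\[
[x+ut]=[x/u+t]=[x/u]=[x].
\]
So $ut\in\nn$, and therefore $\ell t\in\nn$. Thus $\nn$ is a $B$-module
containing $L$, and it contains $J$.

(2) By (1) we have $[b]=[1]=0$ for all $b\in B$. Since $[a^{-1}]=-[a]$, it is
enough to show that each $a\in F^\times$ has $a\in B$ or $a^{-1}\in B$. If
$\chi(a)=-1$, this follows from (\ref{eq:half}). Let $\chi(a)=1$, so that
$a\ell\in L\sqcup L^{-1}$ for every $\ell\in L$. If $a\ell\in L^{-1}$ for some
$\ell$, then $a^{-1}=\ell\,(a\ell)^{-1}\in B$. Otherwise $aL\subset L$, and
$a\in aJ\subset B$.
\end{proof}

\section{Valuative characters}\label{sec:val}

Let $F$ be an infinite field, and let $X_F$ be the set of its valuative
characters, that is, of the nontrivial characters which are trivial on $U_v$ for
some valuation $v$. Every $\chi\in X_F$ has $\chi(-1)=1$, so the set
$L\subset F$ of Section \ref{sec:periods} is defined.

\begin{lem}\label{lem:coarse}
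Let $\chi\in X_F$. Among the valuation rings of $F$ whose units lie in the
kernel of $\chi$ there is a largest one, $\OO_\chi$. Its maximal ideal
$\mm_\chi$ satisfies
\[
L=\{x\in\mm_\chi\setminus\{0\}\mid\chi(x)=-1\},\qquad
\mm_\chi=\{0\}\cup L\cup\{\ell\ell'\mid\ell,\ell'\in L\}.
\]
\end{lem}

\begin{proof}
Let $v$ be any valuation with $\chi(U_v)=1$, and regard $\chi$ as a character of
$\Gamma_v$. The convex subgroups of $\Gamma_v$ form a chain, so there is a
largest one on which $\chi$ is trivial. Dividing by it, we obtain a valuation
$w$ such that $\OO_w\supset\OO_v$, $\chi(U_w)=1$, and $\chi$ is nontrivial on
every nonzero convex subgroup of $\Gamma_w$.

Let $\chi(x)=-1$, so that $w(x)\neq0$. If $w(x)>0$, then $1-x\in U_w$ and
$x\in L$. If $w(x)<0$, then $x\in L^{-1}$. This gives the first formula for
$\mm_w$.

Now let $x\in\mm_w$ be nonzero with $\chi(x)=1$. The interval $[0,w(x)]$
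generates a nonzero convex subgroup. So there is an $\ell$ with $\chi(\ell)=-1$
and $0\leq w(\ell)\leq w(x)$, and both inequalities must be strict. Then $\ell$
and $x/\ell$ lie in $L$. This gives the second formula for $\mm_w$.

Hence $\mm_w$, and with it $\OO_w$, does not depend on $v$. We put
$\OO_\chi=\OO_w$.
\end{proof}

We write $v_\chi$ for this valuation, $k_\chi$ for its residue field, and
$S_\chi$ for $S_{v_\chi,\chi}$. The second case of the following lemma is needed
only in Section \ref{sec:dvr}.

\begin{lem}\label{lem:descent}
Let $\chi\in X_F$. Let $A$ be either $F$, or a discrete valuation ring of $F$
which has sufficiently large residue field and is independent of $\OO_\chi$. Put
$M=\RP_+(A)\hf_\chi$. Suppose that $x\mapsto[x]$ extends to a function $A\to M$
with $[0]=C_A$ and $[1]=0$ which is invariant under translation by
$A\cap\mm_\chi$. Then $S_\chi$ induces an isomorphism $M\cong\PP(k_\chi)\hf$.
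\end{lem}

\begin{proof}
Bars denote reduction at $v_\chi$. The map $A\cap\OO_\chi\to k_\chi$ is onto,
every element of $k_\chi\setminus\{0,1\}$ lifts to $W_A$, and any two distinct
such elements have lifts $x,y$ with $x,y,y/x\in W_A$. This is clear if $A=F$,
and follows from approximation otherwise. In particular $S_\chi$ maps $M$ onto
$\PP(k_\chi)\hf$.

By hypothesis, $\varphi(\bar x)=[x]$ for $x\in A\cap\OO_\chi$ defines a function
$\varphi:k_\chi\to M$. Put $\varphi(\infty)=-C_A$. As $[x^{-1}]=-[x]$, we have
$[x]=\varphi(\bar x)$ for all $x\in W_A$. So it suffices to find a homomorphism
$T:\PP(k_\chi)\hf\to M$ with $T[a]=\varphi(a)$ for all
$a\in k_\chi\cup\{\infty\}$, since $T$ is then a left inverse of $S_\chi$.

Suppose that $|k_\chi|\geq4$. For lifts $x,y$ as above, the square classes in
(\ref{eq:five}) are those of units of $\OO_\chi$, and so they act trivially on
$M$. Thus $\varphi$ respects the defining relations of $\PP(k_\chi)$ and defines
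$T$. Moreover $T(C_{k_\chi})=[x]+[1-x]=C_A$, which deals with $a=0,\infty$.

If $k_\chi=\F_2$, then $T$ exists because $3C_A=0$. If $k_\chi=\F_3$, let
$x\in W_A$ lift $-1$. Then $x^{-1}$ and $1-x$ also lift $-1$. So $[x]=-[x]$ and
$C_A=2[x]$. Hence $\varphi=0$, and we take $T=0$.
\end{proof}

\section{The main theorem and applications to $\Hs{F}$}\label{sec:main}

\subsection{Arbitrary fields}

\begin{thm}\label{thm:main}
Let $F$ be an infinite field and $\chi$ a nontrivial character of $F^\times$. If
$\chi$ is valuative, then $S_\chi$ induces isomorphisms
\[
\Hs{F}_\chi\cong\RP_1(F)\hf_\chi\cong\PP(k_\chi)\hf.
\]
If $\chi$ is not valuative, then $\Hs{F}_\chi=\RP_1(F)\hf_\chi=0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:known} and Proposition \ref{prop:lg}, the first two groups
are both isomorphic to $M=\RP_+(F)\hf_\chi$.

Suppose that $M\neq0$. Since $\an{-1}$ acts trivially on $\RP_+(F)$, we have
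$\chi(-1)=1$. By Proposition \ref{prop:periods}(2), $J$ is a proper ideal of
$B$. Chevalley's theorem gives a valuation $w$ with $L\subset\mm_w$. By
(\ref{eq:half}), no $x$ with $\chi(x)=-1$ lies in $U_w$. So $\chi$ is valuative.

Suppose that $\chi$ is valuative. Lemma \ref{lem:coarse} shows that
$\mm_\chi\subset J$. By Proposition \ref{prop:periods}(1), Lemma
\ref{lem:descent} applies with $A=F$.
\end{proof}

We now recover the module itself. We let $F^\times$ act on $\PP(k_\chi)\hf$
through $\chi$, and we also write $S_\chi$ for the induced map on $\Hs{F}$. Let
$s_\chi:\PP(F)\hf\to\PP(k_\chi)\hf$ be the untwisted specialization
$[x]\mapsto[\bar x]$ at $v_\chi$.

\begin{cor}\label{cor:global}
For every infinite field $F$, the $\RR_F$-linear map
\[
(S_\chi):\Hs{F}_0\to\prod_{\chi\in X_F}\PP(k_\chi)\hf
\]
is injective. A family $(\xi_\chi)$ lies in its image if and only if there are a
finite subgroup $V\subset F^\times/(F^\times)^2$ and elements
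$z_\psi\in\PP(F)\hf$, indexed by the characters $\psi$ of $V$, such that
$z_\psi=0$ for trivial $\psi$ and
\[
\xi_\chi=s_\chi(z_{\chi|_V})\qquad\text{for all }\chi\in X_F.
\]
\end{cor}

\begin{proof}
Identify the source with $\II_F\RP_+(F)\hf$. By Theorem \ref{thm:main}, the
inclusion of the kernel induces the zero map on every $\chi$-component. So the
kernel vanishes, by Proposition \ref{prop:lg}.

Every element of the source is a finite sum $\sum_ir_i[x_i]$, where the $r_i$
lie in the augmentation ideal of $\Z\hf[V]$ for some finite $V$. Its image has
the stated form, with $z_\psi=\sum_i\psi(r_i)[x_i]$. Conversely, let
$z_\psi=\sum_in_{\psi,i}[x_i]$ be given, with all $n_{\psi,i}=0$ for trivial
$\psi$. Since $\Z\hf[V]\cong\prod_\psi\Z\hf$, there are $r_i$ in the
augmentation ideal with $\psi(r_i)=n_{\psi,i}$ for all $\psi$.
\end{proof}

\begin{cor}\label{cor:sum}
Let $X\subset X_F$, and suppose that each $a\in F^\times$ has $\chi(a)=1$ for
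all but finitely many $\chi\in X$. Then the $S_\chi$ define a surjection
\[
\Hs{F}_0\to\bigoplus_{\chi\in X}\PP(k_\chi)\hf.
\]
It is bijective if and only if $\PP(k_\chi)\hf=0$ for all
$\chi\in X_F\setminus X$.
\end{cor}

\begin{proof}
The image lies in the direct sum because $S_\chi(\pf{a}m)=0$ when $\chi(a)=1$.
The $\chi$-component of the target is $\PP(k_\chi)\hf$ if $\chi\in X$, and zero
otherwise. Apply Theorem \ref{thm:main} and Proposition \ref{prop:lg}.
\end{proof}

\subsection{Valuations of rank one}
The next result contains \cite[Theorem 6.1]{H3}, which is case (b) for discrete
$v$, taken modulo the submodules generated by $C_F$ and $C_k$.

\begin{thm}\label{thm:rankone}
Let $v$ be a valuation of rank one on $F$, with residue field $k$. The surjection
\[
S_v:\II_F\RP_1(F)\hf\to\II_F\big(\Ind\RP_1(k)\hf\big)
\]
is an isomorphism if and only if $\PP(k_\chi)\hf=0$ for every $\chi\in X_F$ such
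that $v_\chi$ is independent of $v$. There are no such characters, and so $S_v$
is an isomorphism, in each of the following cases:
\begin{enumerate}
\item[(a)] $v$ is henselian;
\item[(b)] some $v$-adic neighbourhood of $1$ consists of squares.
\end{enumerate}
\end{thm}

\begin{proof}
We compute the kernel of $(S_v)_\chi$ for $\chi\neq\chi_0$. If $\chi\notin X_F$,
the source is zero. Let $\chi\in X_F$.

Suppose that $\OO_\chi\subset\OO_v$. Then $\mm_v\subset\mm_\chi$, so
$\chi|_{U_v}$ comes from a character $\bar\chi$ of $k^\times$. The ring
$\OO_\chi/\mm_v$ defines a valuation $\bar w$ of $k$ with residue field
$k_\chi$, and $\bar\chi$ is trivial on its units. Now $S_\chi$ is the composite
of $S_v$ with $\an{a}\otimes\xi\mapsto\chi(a)S_{\bar w,\bar\chi}(\xi)$. So
$(S_v)_\chi$ is injective, by Theorem \ref{thm:main}.

Otherwise $v_\chi$ is independent of $v$. By approximation there are elements
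$x$ with $\chi(x)=-1$ which are arbitrarily close to $1$ at $v$. Since
$1+\mm_v$ acts trivially on the induced module, the target of $(S_v)_\chi$ is
zero, and the kernel is $\PP(k_\chi)\hf$. This proves the criterion.

The elements $x$ just found cannot exist in case (b). In case (a) we use a
familiar argument from valuation theory. If $v_\chi$ were independent of $v$, we
could choose $a$ with $v(a)>0$, $v_\chi(a)<0$ and $\chi(a)=-1$. Hensel's lemma
gives $y\in F$ with $y^2+y=a$. Then $v_\chi(y)<0$, and $a=y^2(1+y^{-1})$ has
$\chi(a)=1$, a contradiction.
\end{proof}

For discrete $v$ the target of $S_v$ is
$\II_k\RP_1(k)\hf\oplus\RP_1(k)\hf$ by \cite[Lemma 5.4]{H3}, and $S_v$ is the
map (\ref{eq:intro}). We can also remove the restrictions at the primes $2$ and
$3$ from the calculations in \cite[Section 7]{H3}.

\begin{cor}
Let $F=F_0,F_1,\dots,F_n$ be fields, $n\geq1$, where $F_i$ is the residue field
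of a henselian discrete valuation of $F_{i-1}$. If $F_n$ is finite, real closed
or quadratically closed, then
\[
\Hs{F}\cong\Kind{F}\hf\oplus\bigoplus_{i=1}^n\PP(F_i)\hf^{\oplus2^{i-1}}.
\]
\end{cor}

\begin{proof}
Let $w_i$ be the composite valuation of $F$ with residue field $F_i$, and let
$\chi\in X_F$. By Theorem \ref{thm:rankone}(a) we have
$\OO_\chi\subset\OO_{w_1}$. As in its proof, $\chi|_{U_{w_1}}$ comes from a
trivial or valuative character of $F_1^\times$. We repeat this argument. Since
$F_n$ has no valuative characters, we find that $\chi(U_{w_n})=1$.

So $X_F$ consists of the nontrivial characters of $\Gamma_{w_n}\cong\Z^n$. We
have $v_\chi=w_i$ for the least $i$ with $\chi(U_{w_i})=1$, and each $i$ occurs
for $2^{i-1}$ characters. Corollary \ref{cor:sum} now gives $\Hs{F}_0$. This is
a direct summand, because the finitely many $S_\chi$ are defined on all of
$\Hs{F}$.
\end{proof}

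\subsection{Global fields and function fields of curves}
A discrete valuation $v$ gives the valuative character $\chi_v(a)=(-1)^{v(a)}$,
and $\OO_{\chi_v}=\OO_v$.

\begin{thm}\label{thm:globalfield}
For every global field $F$, specialization gives an isomorphism
\[
\Hs{F}_0\cong\bigoplus_v\PP(k_v)\hf\cong
\bigoplus_v\Z/(|k_v|+1)_{\mathrm{odd}},
\]
where $v$ runs over the nonarchimedean places. The class $\an{a}$ acts on the
summand at $v$ by $(-1)^{v(a)}$.
\end{thm}

\begin{proof}
Every nontrivial valuation of $F$ is the discrete valuation of such a place. So
$X_F=\{\chi_v\}$, and Corollary \ref{cor:sum} applies with $X=X_F$.
\end{proof}

\begin{thm}\label{thm:curves}
Let $F$ be the function field of a smooth connected projective curve $Y$ over an
algebraically closed field $K$. The specialization map
\[
\Hs{F}_0\to\bigoplus_{y\in Y(K)}\PP(K)\hf
\]
is surjective. It is injective if and only if $K$ is the algebraic closure of a
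finite field or of a global field.
\end{thm}

\begin{proof}
Apply Corollary \ref{cor:sum} to the characters given by the points of $Y$. The
other valuative characters are those for which $w=v_\chi$ is nontrivial on $K$.
If $K=\overline{\F}_p$, there are none.

Let $K$ be the algebraic closure of a global field, and let $\chi$ be such a
character. The residue field of $w|_K$ is some $\overline{\F}_p$, and
$w(K^\times)$ is divisible. Since $\Gamma_w$ is torsion-free and not divisible,
$\Gamma_w/w(K^\times)$ is not a torsion group. By the Abhyankar inequality
\cite[Section 3.4]{EP}, the residue field extension is algebraic. So
$k_\chi=\overline{\F}_p$. Now $\PP(\overline{\F}_p)\hf=0$, since each map
$\PP(\F_q)\hf\to\PP(\F_{q^2})\hf$ is between groups of coprime orders.

In all remaining cases, $K$ is algebraic over $K_0(s)$, where $K_0$ is
algebraically closed and not algebraic over a finite field, and $s$ is
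transcendental over $K_0$. Choose $t\in F\setminus K$. Let $w$ be an extension
to $F$ of the monomial valuation of $K_0(s,t)$ which is trivial on $K_0$ and has
$w(s)=1$ and $w(t)=\sqrt2$. It has rank one and residue field $K_0$. Its value
group contains $w(K(t)^\times)=\Q+\Z\sqrt2$ with finite index, and so it is
isomorphic to $\Q\oplus\Z$. The nontrivial character $\chi$ of this group has
$v_\chi=w$, which is nontrivial on $K$.

It remains to see that $\PP(K_0)\hf\neq0$. The usual homomorphism
\[
\PP(K_0)\to\textstyle\bigwedge^2(K_0^\times\otimes\Q),\qquad
[x]\mapsto x\wedge(1-x),
\]
is nonzero at $x=3$ in characteristic zero, and at any transcendental $x$ in
positive characteristic.
\end{proof}

\section{Discrete valuation rings}\label{sec:dvr}

In this section $A$ is a discrete valuation ring with fraction field $F$,
valuation $v$, maximal ideal $\mm$ and sufficiently large residue field $k$. We
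put $W=W_A$, and bars denote reduction modulo $\mm$.

\begin{thm}\label{thm:dvr}
The map $\Hs{A}\to\Hs{F}$ is injective. Hence there is a short exact sequence
\[
0\to\Hs{A}\to\Hs{F}\to\RP_1(k)\hf\to0.
\]
\end{thm}

The right-hand map depends on a uniformizer. Its construction, and exactness in
the middle and on the right, are \cite[Theorem A]{HMM}. We prove injectivity one
character of $A^\times$ at a time.

\subsection{Nontrivial characters}
We first adapt Proposition \ref{prop:periods}, using the notation $M,C,L,B,J$ of
Section \ref{sec:periods}.

\begin{lem}\label{lem:ringperiods}
Let $\chi$ be a character of $A^\times$ with $\chi(-1)=1$ which is nontrivial on
$1+\mm$.
\begin{enumerate}
\item Each residue class contained in $W$ meets at least two of the sets $L$,
$1-L$ and $L^{-1}$. The image $\bar L\subset k\setminus\{0,1\}$ has at least six
elements.
\item The function $x\mapsto[x]$ extends to a function $A\to M$ which is
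invariant under translation by $J$, with $[0]=C$ and $[1]=0$.
\item If $J=B$, then $M=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each of the functions $x$, $1-x$ and $x/(1-x)$ maps the given residue class
onto a coset of $1+\mm$. So none of $\chi(x)$, $\chi(1-x)$ and
$\chi(x)\chi(1-x)$ is constant on the class. It follows that at least three of
the four types occur there, which is the first assertion. The images of the
three sets in $k$ have the same cardinality. Hence
$3|\bar L|\geq2(|k|-2)\geq18$.

(2) For $a\in A\setminus W$, define $[a]=[a+\ell]$, where $\ell\in L$ is chosen
with $a+\ell\in W$. Let $\ell_1,\ell_2$ be two such choices. There is an
$\ell'\in L$ such that
\[
a+\ell',\quad a+\ell_1+\ell',\quad a+\ell_2+\ell'\ \in W.
\]
Indeed, these conditions exclude at most six residues for $\ell'$, and one of
them is $0\notin\bar L$. Lemma \ref{lem:inv}(2) gives
$[a+\ell_i]=[a+\ell_i+\ell']=[a+\ell']$. So $[a]$ is well defined.

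We now have $[a]=[a+\ell]$ whenever $a\in A$, $\ell\in L$ and $a+\ell\in W$. For
arbitrary $a\in A$ and $\ell\in L$, choose $\ell'\in L$ with $a+\ell'$ and
$a+\ell+\ell'$ in $W$. Then
\[
[a]=[a+\ell']=[a+\ell+\ell']=[a+\ell].
\]
So the group $\nn\subset A$ of periods of the extended function contains $L$. In
particular $[0]=[\ell]=C$ and $[1]=[1-\ell]=0$. The image of $\nn$ in $k$ has at
least seven elements. Hence any element of $A$ can be moved out of six given
residue classes by adding a period.

Let $t\in\nn$, $\ell\in L$ and $u=1-\ell$. We claim that $[a+ut]=[a]$ for all
$a\in A$. Adding a period to $a$ changes neither side. So we may assume that the
residues of $a$ and $a+ut$ avoid $0$, $1$ and $\bar u$. Then Lemma
\ref{lem:inv}(1) gives
\[
[a+ut]=[a/u+t]=[a/u]=[a].
\]
Thus $\nn$ is a $B$-module, and it contains $J$.

(3) By (2), $[b]=0$ for all $b\in B$, and $C=0$. To show that $[a]=0$ for
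$a\in A$, we may add a period and assume that $a\in W$ and $2\bar a\neq1$. By
(\ref{eq:types}) we may also assume that $\chi(a)=1$.

Let $L'=\{\ell\in L\mid a\ell\in W\}$, and suppose that $\ell\in L\setminus L'$.
Then $\bar\ell=\bar a^{-1}\neq2$. The element $\ell'=\ell/(\ell-1)$ lies in $L$,
and $a\ell'$ has residue $1/(\bar\ell-1)\neq1$. So $\ell'\in L'$ and
$\ell=(\ell-1)\ell'$. Thus $L'$ generates the ideal $J=B$.

If $a\ell\in L^{-1}$ for some $\ell\in L'$, then $a^{-1}\in B$. Otherwise
$aL'\subset L$, and $a\in B$. In either case $[a]=0$.
\end{proof}

\begin{prop}\label{prop:inj}
The map $\II_A\RP_+(A)\hf\to\RP_+(F)\hf$ is injective.
\end{prop}

\begin{proof}
Let $\chi$ be a nontrivial character of $A^\times$ with
$M=\RP_+(A)\hf_\chi\neq0$. Then $\chi(-1)=1$. By Proposition \ref{prop:lg}, it
is enough to find an extension $\chi'$ of $\chi$ to $F^\times$ for which
$M\to\RP_+(F)\hf_{\chi'}$ is injective.

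\emph{Case 1: $\chi(1+\mm)=1$.} Then $\chi$ comes from a character $\bar\chi$ of
$k^\times$, and $L$ is a union of residue classes. By (\ref{eq:half}) their
number is infinite or equal to $(|k|-1)/4$, and so it is at least $3$. Given
$a\in W$ and $m\in\mm$, we can therefore choose $\ell\in L$ with $a+\ell\in W$.
Since $\ell+m\in L$, Lemma \ref{lem:inv}(2) gives
\[
[a]=[a+\ell+m]=[a+m].
\]
The defining relations of $\RP_+(k)$ lift to $A$. So $[\bar a]\mapsto[a]$ is an
inverse of the reduction map $M\to\RP_+(k)\hf_{\bar\chi}$. For either extension
$\chi'$, this reduction map factors through $\RP_+(F)\hf_{\chi'}$, by means of
$S_v$ followed by $\an{a}\otimes\xi\mapsto\chi'(a)\xi$.

\emph{Case 2: $\chi(1+\mm)\neq1$.} By Lemma \ref{lem:ringperiods}(3) and
Chevalley's theorem, there is a valuation $w$ of $F$ with $L\subset\mm_w$. The
sets $L$, $1-L$ and $L^{-1}$ reduce at $w$ to $0$, $1$ and $\infty$. If
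$\OO_w\subset A$, then $\mm\subset\mm_w$, and reduction at $w$ is constant on
residue classes modulo $\mm$. This contradicts Lemma \ref{lem:ringperiods}(1).
So $w$ is independent of $v$.

By (\ref{eq:half}), $\chi$ is trivial on $W\cap U_w$. By approximation, every
element of $A^\times\cap U_w$ is a quotient of two elements of $W\cap U_w$, and
$w(A^\times)=\Gamma_w$. So $\chi$ extends to a character $\chi'$ of $F^\times$
which is trivial on $U_w$. We replace $w$ by its coarsening $v_{\chi'}$, which
is again nontrivial and independent of $v$.

Let $t\in A\cap\mm_w$ be nonzero. We choose $\ell_0\in\mm_w$ with
$\chi'(\ell_0)=-1$ as follows. If $\chi'(t)=-1$, take $\ell_0=t^3$. If
$\chi'(t)=1$, take one with $w(\ell_0)<w(t)$, using Lemma \ref{lem:coarse}. By
approximation there is an $\ell$ with $w(\ell)=w(\ell_0)$ such that $\ell$ and
$\ell+t$ lie in $W$. The value $w(\ell+t)$ equals $w(t)$ in the first case and
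$w(\ell_0)$ in the second. So $\ell$ and $\ell+t$ both lie in $L$, and $t\in J$.

By Lemma \ref{lem:ringperiods}(2), Lemma \ref{lem:descent} now applies to
$\chi'$. It shows that the composite
$M\to\RP_+(F)\hf_{\chi'}\to\PP(k_w)\hf$ is an isomorphism.
\end{proof}

\subsection{The trivial character}
The next lemma would follow from the Gersten conjecture for $A$. We avoid that
conjecture by using the Adams operation $\psi^{-1}$, together with the familiar
fact that the transfer from a divisor shifts weights by one.

\begin{lem}\label{lem:K3}
The map $\Kind{A}\hf\to\Kind{F}\hf$ is injective.
\end{lem}

\begin{proof}
Let $R$ be one of $A$, $F$ and $k$. Duality of perfect complexes induces an
involution $D$ of $K_*(R)$, given on $B\mathrm{GL}(R)^+$ by
$g\mapsto{}^tg^{-1}$. Let $K^{\pm}(R)$ be its eigenspaces on $K_3(R)\hf$.

The involution respects products and inverts $K_1(R)=R^\times$. So it acts as
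$-1$ on the image of $K_3^M(R)$. On $\SL(R)$ the automorphism
$g\mapsto{}^tg^{-1}$ is inner. By Theorem \ref{thm:known}(1), $D$ therefore acts
trivially on $\Kind{R}\hf$. It follows that $K^-(R)$ is the image of
$K_3^M(R)\hf$, and that $K^+(R)\cong\Kind{R}\hf$ naturally.

Consider the exact localization sequence \cite[Section 5]{Qu}
\[
K_3(k)\xrightarrow{\ i_*\ }K_3(A)\longrightarrow K_3(F).
\]
For a finite-dimensional $k$-vector space $V$, a uniformizer gives a natural
isomorphism $\mathrm{RHom}_A(V,A)\cong\mathrm{Hom}_k(V,k)[-1]$. The shift acts
as $-1$ on $K$-theory, so $Di_*=-i_*D$. Hence the kernel of $K^+(A)\to K^+(F)$
is $i_*K^-(k)$. For $a,b,c\in A^\times$, the projection formula gives
\[
i_*\{\bar a,\bar b,\bar c\}=\{a,b,c\}\cdot i_*(1)=0,
\]
because the class of $k$ in $K_0(A)$ is zero. So $i_*K^-(k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dvr}]
By Lemma \ref{lem:K3}, the kernel lies in $\Hs{A}_0$. It is therefore zero, by
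Theorem \ref{thm:known}(3) and Proposition \ref{prop:inj}.
\end{proof}

\section{$2$-torsion}\label{sec:two}

We finish by showing that $2$ has to be inverted in Theorem \ref{thm:main} and
its corollaries. Let $\eta\in\mathrm{H}_3(\SL(\Q),\Z)$ be the image of a
generator of $\mathrm{H}_3(\Z/4,\Z)\cong\Z/4$, where $\Z/4$ is embedded as the
subgroup generated by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{prop}\label{prop:two}
The elements $\theta_p=\pf{p}\eta$, for the primes $p\equiv3\pmod4$, form a
basis of an $\F_2$-vector space contained in
$\II_\Q\mathrm{H}_3(\SL(\Q),\Z)$. They map to zero in $\RP(\Q)_\chi$ for every
character $\chi$.
\end{prop}

\begin{proof}
The class $2\eta$ comes from the centre $\{\pm1\}$. It is therefore fixed by
$\Q^\times$, so $2\theta_p=0$. It also maps to zero in $\RP(\Q)$. Indeed, that
map is an edge homomorphism for the action on the projective line \cite{H1}, and
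it kills the homology of the stabilizer of a point. The image of $\theta_p$ in
$\RP(\Q)_\chi$ is that of $(\chi(p)-1)\eta$, and so it vanishes.

For linear independence, fix $p\equiv3\pmod4$. Let $G=\SL(\Q)$ and
$G_0=\SL(\Z_{(p)})$, and let $G_1$ be the conjugate of $G_0$ by
$\mathrm{diag}(1,p)$. The group $G_{01}=G_0\cap G_1$ is the inverse image of the
upper triangular subgroup $T\subset\SL(\F_p)$. We have
$G=G_0*_{G_{01}}G_1$ \cite[Chapter II, 1.4]{Se}. Excision gives a homomorphism
of integral homology groups
\[
\partial_p:\mathrm{H}_3(G)\to\mathrm{H}_3(G,G_1)\cong
\mathrm{H}_3(G_0,G_{01})\to\mathrm{H}_3(\SL(\F_p),T).
\]
It kills classes coming from $G_1$. On classes coming from $G_0$ it is induced
by reduction modulo $p$.

The Sylow $2$-subgroups of $\SL(\F_p)$ are generalized quaternion, so this group
has $2$-period $4$ \cite{Sw}. Hence the $2$-primary part $Z$ of
$\mathrm{H}_3(\SL(\F_p))$ is cyclic, and the third homology of every cyclic
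$2$-subgroup injects into $Z$. Since $p\equiv3\pmod4$, the group $\{\pm1\}$ is a
Sylow $2$-subgroup of $T$. So the kernel of $Z\to\mathrm{H}_3(\SL(\F_p),T)$ has
order $2$, and the two elements of order $4$ in $Z$ have the same nonzero image
$\zeta$.

The class $\eta$, and the classes $\an{q}\eta$ for primes $q\neq p$, come from
generators of the third homology of cyclic subgroups of order $4$ in $G_0$. So
$\partial_p$ sends each of them to $\zeta$. The class $\an{p}\eta$ comes from
$G_1$. Thus $\partial_p(\theta_q)=0$ for $q\neq p$, while
$\partial_p(\theta_p)=-\zeta\neq0$.
\end{proof}

The integral specialization map at a prime $p$ factors through
$\RP(\Q)_{\chi_{v_p}}$. So the homomorphism
$\II_\Q\mathrm{H}_3(\SL(\Q),\Z)\to\bigoplus_p\PP(\F_p)$ of
\cite[Remark 1.1]{H5} has infinite kernel.

\begin{thebibliography}{99}

\bibitem{AEJ} J. K. Arason, R. Elman and B. Jacob, \emph{Rigid elements,
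valuations, and realization of Witt rings}, J. Algebra 110 (1987), 449--467.

\bibitem{CC} R. Cuitun Coronado, \emph{Third homology of $\mathrm{SL}_2$ over
number fields: the norm-Euclidean quadratic imaginary case}, arXiv:2212.07819.

\bibitem{DS} J. L. Dupont and C.-H. Sah, \emph{Scissors congruences II},
J. Pure Appl. Algebra 25 (1982), 159--195.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{H1} K. Hutchinson, \emph{A Bloch--Wigner complex for $\mathrm{SL}_2$},
J. K-Theory 12 (2013); arXiv:1107.0264.

\bibitem{H2} K. Hutchinson, \emph{A refined Bloch group and the third homology
of $\mathrm{SL}_2$ of a field}, J. Pure Appl. Algebra 217 (2013).

\bibitem{H3} K. Hutchinson, \emph{The third homology of $\mathrm{SL}_2$ of
fields with discrete valuation}, J. Pure Appl. Algebra 221 (2017);
arXiv:1204.5709.

\bibitem{H4} K. Hutchinson, \emph{The third homology of $\mathrm{SL}_2$ of local
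rings}, J. Homotopy Relat. Struct. 12 (2017); arXiv:1309.5010.

\bibitem{H5} K. Hutchinson, \emph{The third homology of
$\mathrm{SL}_2(\mathbb{Q})$}, J. Algebra 570 (2021); arXiv:1906.11650.

\bibitem{HMM} K. Hutchinson, B. Mirzaii and F. Y. Mokari, \emph{The homology of
$\mathrm{SL}_2$ of discrete valuation rings}, Adv. Math. 402 (2022);
arXiv:2007.11159.

\bibitem{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in
Math. 341, Springer, 1973, 85--147.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sw} R. G. Swan, \emph{The $p$-period of a finite group}, Illinois
J. Math. 4 (1960), 341--346.

\end{thebibliography}
\end{document}
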